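\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf{U}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\dU}{\dot{\mathbf{U}}}
\newcommand{\dB}{\dot{\mathbf{B}}}
\newcommand{\tU}{\tilde{\mathbf{U}}}
\newcommand{\tB}{\tilde{\mathbf{B}}}
\newcommand{\tf}{\tilde{\mathbf{f}}}
\newcommand{\dtU}{\dot{\tilde{\mathbf{U}}}}
\newcommand{\dtB}{\dot{\tilde{\mathbf{B}}}}
\newcommand{\oL}{{}^{\omega}\Lambda}
\newcommand{\Nv}{\mathbb{N}[v,v^{-1}]}
\newcommand{\thk}{\mathrm{th}}
\newcommand{\tthk}{\widetilde{\mathrm{th}}}
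\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Reflected generators and positivity of canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a symmetric Cartan datum, Fang and He proved that the canonical basis
of the modified quantum group is positive with respect to multiplication,
comultiplication and the bilinear form. We give a short proof of these
results and of the accompanying identities between structure constants.
The proof takes place in a single module, the tensor product of a lowest
and a highest weight module for the thickened quantum group. Reflecting
its cyclic vector at the new vertices exhibits the canonical basis of the
modified quantum group, and reflecting it at the old vertices exhibits the
canonical basis of the thickened negative part. The identity for
multiplication is obtained with no spherical hypothesis.
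\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Lusztig's positivity conjecture}
Let $\U$ be the quantum group of a symmetric Cartan datum. The canonical
basis $\B$ of $\f\cong\U^-$ has structure constants in $\Nv$, for both the
product and the coproduct \cite[Theorem 14.4.13]{L}. The modified quantum
group $\dU$ also has a canonical basis $\dB$, and
\cite[Conjecture 25.4.2]{L} predicts that its structure constants lie in
$\Nv$ as well. The same question can be asked about the bilinear form on
$\dU$, and about the canonical bases of the modules
$\oL_\lambda\otimes\Lambda_\mu$ from which $\dB$ is built.

\subsection{Previous work}
The first cases were settled by geometry in finite and affine type $A$
(see for instance \cite{BLM,McG,FanLi}) and, for multiplication, by
categorification in finite type \cite{Web}.

The general case is due to Fang and He. In \cite{FH1} they attach a new
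vertex to each vertex of the diagram, and compare $\dB$ with the canonical
basis $\tB$ of the negative part $\tf$ of this \emph{thickened} quantum
group $\tU$. Their construction builds on work of Li \cite{Li} and
Fang--Lan \cite{FL}. It gives positivity for the comultiplication, the
bilinear form and the transition matrices, and for products in which one
factor lies in a spherical parabolic subalgebra. In \cite{FH2} they treat
all products, by locating them inside the coproduct of an element that
becomes canonical when an auxiliary integer is large.

\subsection{Main results}
We give a new proof of the following two theorems. They contain
\cite[Theorems 0.1 and 0.2]{FH1} and \cite[Theorem 0.2]{FH2}.

\begin{theorem}[Theorems \ref{thm:mult} and \ref{thm:comult}]\label{thm:A}
Let the Cartan datum be symmetric.
\begin{enumerate}
\item \textbf{(Multiplication)} Each nonzero structure constant of the
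multiplication of $\dU$ equals a structure constant of the multiplication
of the twice thickened algebra $\tilde{\tf}$.
\item \textbf{(Comultiplication)} Each structure constant of the
comultiplication of $\dU$ equals an explicit power of $v$ times a structure
constant of the comultiplication of $\tf$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Section \ref{sec:pos}]\label{thm:B}
Let the Cartan datum be symmetric, let $\dot b,\dot b'\in\dB$, and let
$\lambda,\mu$ be dominant weights.
\begin{enumerate}
\item \textbf{(Comultiplication)}
$\dot\Delta(\dot b)\in\Nv[\dB\,\hat\otimes\,\dB]$.
\item \textbf{(Bilinear form)}
$(\dot b,\dot b')\in\delta_{\dot b,\dot b'}+v^{-1}\mathbb N[[v^{-1}]]$.
\item \textbf{(Multiplication)} $\dot b\dot b'\in\Nv[\dB]$.
\item \textbf{(Transition)} $\B(\oL_\lambda\otimes\Lambda_\mu)\subset
\mathbb N[v^{-1}][\B(\oL_\lambda)\otimes\B(\Lambda_\mu)]$.
\item \textbf{($\omega$-invariance)} $\omega(\dB)=\dB$.
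\end{enumerate}
\end{theorem}

In \cite{FH1}, Theorem \ref{thm:A}(1) is proved when the left factor is
spherical parabolic. The applications to tensor products with more than two
factors in \cite[\S7]{FH1} are not revisited here.

\subsection{The method}
Call a vector $m$ of a module with a basis a \emph{canonical generator} if
the nonzero vectors $\dot bm$, $\dot b\in\dB$, run through that basis
without repetition. The cyclic vector of $\oL_\lambda\otimes\Lambda_\mu$ is
the basic example. If a canonical generator is at one end of an $i$-string,
then the vector at the other end is a canonical generator too
(Proposition \ref{prop:reflection}). This is a form of Kashiwara's
\cite[Lemma 8.2.1]{K94}, and we include a short proof.

We apply it to a module of this kind for $\tU$, whose cyclic vector $p$ is
lowest for the old vertices and highest for the new ones:
\[
q\ \xleftarrow{\ \text{reflect at the new vertices}\ }\ p\
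\xrightarrow{\ \text{reflect at the old vertices}\ }\ p_w .
\]
Then $\U q\cong\oL_\lambda\otimes\Lambda_\mu$, and
$\U q\subset\bigcup_w\tU^-p_w$. Since $q$ and $p_w$ are canonical
generators of the same module, each nonzero $\dot bq$ is equal to
$\beta^-p_w$ for some $w$ and some $\beta\in\tB$. Theorem \ref{thm:A}
follows by applying an element, or a coproduct, to the two sides of this
equation.

The thickened datum, the use of Demazure modules, the assignment
$\dot b\mapsto\beta$, and the idea of combining the anti-involution $\sigma$
with a second thickening all come from \cite{FH1}. Kashiwara's lemma is used
there for an extremal vector of a simple module; a related use appears in
\cite{BW21}. Our contribution is to apply it to the vector $p$. This
replaces the following parts of the earlier proofs:
\begin{itemize}
\item the canonical basis of the tensor product of a Verma module and a
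simple module, its identification with a subspace of $\tf$, and the
comparison of involutions and bilinear forms \cite[\S\S2--3]{FH1};
\item the vanishing lemma for spherical parabolic elements
\cite[\S4]{FH1}, and the separate argument of \cite{FH2};
\item the enlargement of the root datum and the computation with the
universal $\mathcal R$-matrix \cite[\S5]{FH1}.
\end{itemize}
No result of \cite{FH1,FH2,FL,Li} is used. The only positivity theorem that
we quote is Lusztig's theorem for $\f$.

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} lists the known results that we use.
\item Section \ref{sec:gen} shows that reflections preserve canonical
generators.
\item Section \ref{sec:thick} constructs the thickening map.
\item Section \ref{sec:const} proves Theorem \ref{thm:A}.
\item Section \ref{sec:pos} deduces Theorem \ref{thm:B}.
\end{itemize}

\section{Preliminary}\label{sec:prelim}

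\subsection{Quantum group}
Our conventions are those of \cite{L}. Let $(I,\cdot)$ be a symmetric Cartan
datum, so that $i\cdot i=2$, with Weyl group $W$. We use the simply
connected root datum $Y=\mathbb Z[I]$, $X=\mathrm{Hom}(Y,\mathbb Z)$; for
other root data see \S\ref{sec:rootdatum}. The dominant weights form the set
$X^+$. A vector of weight $\zeta$ is said to have \emph{$i$-weight}
$\la i,\zeta\ra$. If $x$ belongs to a given basis of a vector space, then
$x^*$ denotes the corresponding coordinate function.

The algebra $\f$ has generators $\theta_i$, degree $|\cdot|\in\mathbb N[I]$
and coproduct $r$. It embeds in $\U$ by $x\mapsto x^\pm$, where
$\theta_i^+=E_i$ and $\theta_i^-=F_i$. By \cite[3.1.5, 1.2.11]{L},
\begin{gather}
\Delta(E_i^{(n)})=\sum_{a+b=n}v^{ab}E_i^{(a)}K_{bi}\otimes E_i^{(b)},\qquad
\Delta(F_i^{(n)})=\sum_{a+b=n}v^{-ab}F_i^{(a)}\otimes K_{-ai}F_i^{(b)},
\label{eq:divided}\\
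\Delta(x^-)=\sum x_2^-\otimes x_1^-K_{-|x_2|}\qquad
\text{if } r(x)=\sum x_1\otimes x_2 \text{ with homogeneous factors}.
\label{eq:Delta-r}
\end{gather}

The modified form $\dU=\bigoplus_{\zeta\in X}\dU1_\zeta$ is a $\U$-bimodule
and acts on every weight module. The components of its comultiplication
$\dot\Delta$ are the maps
\[
\dot\Delta_{\zeta',\zeta''}:\dU1_{\zeta'+\zeta''}\to
\dU1_{\zeta'}\otimes\dU1_{\zeta''},\qquad
u1_{\zeta'+\zeta''}\mapsto\Delta(u)(1_{\zeta'}\otimes1_{\zeta''}).
\]
We write $\sigma$ for the anti-involutions of $\f$, $\U$ and $\dU$ that fix
$\theta_i,E_i,F_i$, and $\omega$ for the involutions of $\U$ and $\dU$ that
exchange $E_i$ and $F_i$. Both $\sigma$ and $\omega$ send $K_\nu$ to
$K_{-\nu}$ and $1_\zeta$ to $1_{-\zeta}$.

\subsection{Canonical basis}
The canonical basis $\B$ of $\f$ is stable under $\sigma$
\cite[14.4.3]{L}. For $b,b'\in\B$ write $bb'=\sum m_{b,b'}^{b''}b''$ and
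$r(b)=\sum c^b_{b',b''}\,b'\otimes b''$. We use the same letters $m,c$ for
every Cartan datum.

\begin{theorem}[{\cite[14.4.13]{L}}]\label{thm:Lusztig}
All $m_{b,b'}^{b''}$ and all $c^b_{b',b''}$ lie in $\Nv$.
\end{theorem}

For $\lambda\in X^+$, let $\Lambda_\lambda$ and $\oL_\lambda$ be the simple
integrable modules with highest weight vector $\eta_\lambda$ and lowest
weight vector $\xi_{-\lambda}$. Their canonical bases consist of the nonzero
vectors $b^-\eta_\lambda$, respectively $b^+\xi_{-\lambda}$, with $b\in\B$.

\subsection{Canonical basis of tensor product}\label{sec:T}
For $\lambda,\mu\in X^+$ put $T_{\lambda,\mu}=\oL_\lambda\otimes\Lambda_\mu$
and $t=t_{\lambda,\mu}=\xi_{-\lambda}\otimes\eta_\mu$. By \cite[23.3.6]{L},
the module $T_{\lambda,\mu}$ is generated by the vector $t$ of weight
$\mu-\lambda$, with defining relations
\begin{equation}\label{eq:presentation}
E_i^{(a)}t=0\quad(a>\la i,\lambda\ra),\qquad
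F_i^{(a)}t=0\quad(a>\la i,\mu\ra).
\end{equation}
It has an antilinear involution $\Psi$ with $\Psi(ut)=\bar ut$ for
$u\in\U$. Given $x\in\B(\oL_\lambda)$ and $y\in\B(\Lambda_\mu)$, there is a
unique $\Psi$-fixed vector
\begin{equation}\label{eq:diamond}
x\diamondsuit y\in x\otimes y+
v^{-1}\mathbb Z[v^{-1}][\B(\oL_\lambda)\otimes\B(\Lambda_\mu)],
\end{equation}
and these vectors form the canonical basis $\B(T_{\lambda,\mu})$
\cite[24.3.2--24.3.3]{L}. We identify $T_{\lambda,0}=\oL_\lambda$ and
$T_{0,\mu}=\Lambda_\mu$, together with their bases.

With this basis $T_{\lambda,\mu}$ is a based module
(\cite[27.1.2]{L}, \cite[\S2.3]{BW16}). In particular:
\begin{enumerate}
\item[(a)] The matrix entries of $E_i^{(n)}$ and $F_i^{(n)}$ are
bar-invariant elements of $\mathbb Z[v,v^{-1}]$.
\item[(b)] Let $\mathbf A\subset\mathbb Q(v)$ be the ring of functions
regular at $v=\infty$, and let $L$ be the $\mathbf A$-span of the basis.
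The Kashiwara operators $\tilde e_i,\tilde f_i$ preserve $L$, and modulo
$v^{-1}L$ they send each basis vector to a basis vector or to $0$.
\end{enumerate}

\subsection{Canonical basis of modified quantum group}

\begin{theorem}[{\cite[25.2.1]{L}}]\label{thm:dotB}
For $b_1,b_2\in\B$ and $\zeta\in X$ there is a unique
$b_1\diamondsuit_\zeta b_2\in\dU1_\zeta$ such that, whenever
$\lambda,\mu\in X^+$ and $\mu-\lambda=\zeta$,
\[
(b_1\diamondsuit_\zeta b_2)\,t_{\lambda,\mu}
=b_1^+\xi_{-\lambda}\diamondsuit b_2^-\eta_\mu .
\]
Here the right side means $0$ if one of its two factors is $0$. These
elements form a basis $\dB$ of $\dU$.
\end{theorem}

Put $\dB_\zeta=\dB\cap\dU1_\zeta$. If $\dot b\in\dB_\zeta$ and
$\mu-\lambda=\zeta$, then $\dot bt_{\lambda,\mu}\ne0$ as soon as all
$\la i,\lambda\ra$ are large. Each element of $\dB$ lies in some
$1_{\zeta'}\dU1_\zeta$. By \cite[25.2.6]{L} and \cite[Theorem 4.3.2]{K94},
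\begin{equation}\label{eq:sigma}
b^{\pm}1_\zeta\in\dB\quad(b\in\B,\ \zeta\in X),\qquad \sigma(\dB)=\dB .
\end{equation}
The structure constants of $\dU$ are defined by
\[
\dot b\dot b'=\sum\dot m_{\dot b,\dot b'}^{\dot b''}\,\dot b'',\qquad
\dot\Delta_{\zeta',\zeta''}(\dot b)
=\sum\dot c^{\dot b}_{\dot b',\dot b''}\,\dot b'\otimes\dot b''
\quad(\dot b\in\dB_{\zeta'+\zeta''}).
\]

\subsection{Reflections and Demazure modules}\label{sec:Demazure}
Let $m\neq0$ be a vector of weight $\zeta$ in an integrable module, and
suppose that $E_i$ or $F_i$ kills $m$. Its \emph{reflection} is
\[
S_im=F_i^{(\la i,\zeta\ra)}m\ \text{ if }E_im=0,\qquad
S_im=E_i^{(-\la i,\zeta\ra)}m\ \text{ if }F_im=0 .
\]
It has weight $s_i\zeta$, and $S_iS_im=m$. If $m'$ and $m''$ are both killed
by $E_i$, or both by $F_i$, then so is $m'\otimes m''$, and
\begin{equation}\label{eq:Stensor}
S_i(m'\otimes m'')=S_im'\otimes S_im''.
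\end{equation}
Indeed, only one term of \eqref{eq:divided} survives, and in that term the
action of $K$ cancels the power of $v$.

We recall the extremal vectors $\xi_w\in\oL_\lambda$, $w\in W$, from
\cite[\S3.2]{K93b}. They are determined by $\xi_1=\xi_{-\lambda}$ and the
rule that $F_i\xi_w=0$ and $\xi_{s_iw}=S_i\xi_w$ whenever $s_iw>w$. The
Demazure modules $\U^-\xi_w$ increase with $w$ in the Bruhat order, and
their union is $\oL_\lambda$. The Bruhat order is directed, so any finite
subset of $\oL_\lambda$ lies in $\U^-\xi_w$ for all sufficiently large $w$.

\subsection{Bilinear form}\label{sec:form}
Let $\rho$ be the anti-automorphism of $\U$ with $\rho(E_i)=vK_iF_i$,
$\rho(F_i)=vK_{-i}E_i$ and $\rho(K_\nu)=K_\nu$. The module $\Lambda_\mu$ has
a symmetric bilinear form with $(\eta_\mu,\eta_\mu)=1$ and
$(ux,y)=(x,\rho(u)y)$ \cite[19.1.2]{L}. As $\oL_\lambda$ has the same
underlying space as $\Lambda_\lambda$, we get a product form on
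$T_{\lambda,\mu}$.

Lusztig's form on $\dU$ has the following properties
\cite[26.1.2, 26.2.3, 26.3.1]{L}. The subspaces $\dU1_\zeta$ are mutually
orthogonal. For $x,y\in\dU1_\zeta$, the value $(x,y)$ is the $v^{-1}$-adic
limit of $(xt_{\lambda,\mu},yt_{\lambda,\mu})$ as all $\la i,\lambda\ra$
tend to $\infty$ with $\mu-\lambda=\zeta$. Finally,
$(\dot b,\dot b')\in\delta_{\dot b,\dot b'}+v^{-1}\mathbf A$ for
$\dot b,\dot b'\in\dB$.

\section{Reflection of canonical generators}\label{sec:gen}

\subsection{Canonical generator}
Let $M$ be an integrable module with a basis $\B(M)$. A weight vector
$m\in M$ is a \emph{canonical generator} if $\dot b\mapsto\dot bm$ is a
bijection from $\{\dot b\in\dB;\ \dot bm\ne0\}$ onto $\B(M)$. By Theorem
\ref{thm:dotB}, $t_{\lambda,\mu}$ is a canonical generator of
$T_{\lambda,\mu}$.

If $m$ is a canonical generator and $y=\dot bm\ne0$, then
\begin{equation}\label{eq:coefficient}
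y^*(um)=\dot b^*(u)\qquad\text{for all }u\in\dU .
\end{equation}
Conversely, let $m$ be a weight vector generating $M$, and suppose that for
each $y\in\B(M)$ the function $u\mapsto y^*(um)$ equals $\dot b_y^*$ for
some $\dot b_y\in\dB$. The $\dot b_y$ are distinct because $m$ generates
$M$. Hence $\dot b_ym=y$, and all other elements of $\dB$ kill $m$. So $m$
is a canonical generator.

\subsection{Reflection}
We need a familiar property of dual canonical bases; compare
\cite[\S5]{K93a}.

\begin{lemma}\label{lem:dual}
Let $T=T_{\lambda,\mu}$, $z\in\B(T)$ and $n\geqslant0$. If $z$ has
$i$-weight $-n$ and $z^*$ vanishes on $E_iT$, then
$z^*\circ F_i^{(n)}=(z')^*$ for some $z'\in\B(T)$. The same holds with $E_i$
and $F_i$ exchanged when $z$ has $i$-weight $n$.
\end{lemma}

\begin{proof}
The two cases are symmetric, and we treat the first. We must compute
$z^*(F_i^{(n)}x)$ for $x\in\B(T)$, and it is zero unless $x$ has $i$-weight
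$n$. In that case write $x=\sum_{k\geqslant0}F_i^{(k)}x_k$, where $E_ix_k=0$
and $x_k$ has $i$-weight $n+2k$. For $k>0$ the vector
$F_i^{(n+k)}x_k=[k]^{-1}E_iF_i^{(n+k+1)}x_k$ lies in $E_iT$. So
$F_i^{(n)}x$ and $\tilde f_i^{\,n}x$ are both congruent to $F_i^{(n)}x_0$
modulo $E_iT$, and
\[
z^*(F_i^{(n)}x)=z^*(\tilde f_i^{\,n}x).
\]
By \S\ref{sec:T}, the left side is a bar-invariant Laurent polynomial and
the right side is regular at $v=\infty$. Both are therefore constant, equal
to the value of the right side at $v=\infty$.

Now $\tilde f_i^{\,n}$ maps the $i$-weight space $n$ isomorphically onto the
$i$-weight space $-n$, with inverse $\tilde e_i^{\,n}$. By
\S\ref{sec:T}(b), modulo $v^{-1}L$ it induces a bijection between their
bases. So the constant is $1$ for exactly one $x=z'$, and is $0$ for all
other $x$.
\end{proof}

\begin{proposition}[{cf.\ \cite[Lemma 8.2.1]{K94}}]\label{prop:reflection}
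If a canonical generator $m$ of $M$ is killed by $E_i$ or by $F_i$, then
$S_im$ is a canonical generator of $M$.
\end{proposition}

\begin{proof}
Suppose that $E_im=0$; the other case is symmetric. Let $\zeta$ be the
weight of $m$ and $n=\la i,\zeta\ra$. The vector $S_im=F_i^{(n)}m$ generates
$M$, so we may use the criterion after \eqref{eq:coefficient}.

Let $y=\dot bm\in\B(M)$. Then $\sigma(\dot b)\in\dB\cap1_{-\zeta}\dU$ by
\eqref{eq:sigma}. Choose $T=T_{\lambda,\mu}$ such that
$z=\sigma(\dot b)t\ne0$. The vector $z$ lies in $\B(T)$ and has $i$-weight
$-n$. Applying \eqref{eq:coefficient} in $M$ and in $T$, we get
\[
y^*(um)=\dot b^*(u)=\sigma(\dot b)^*(\sigma(u))=z^*(\sigma(u)t)
\qquad(u\in\dU).
\]
Replacing $u$ by $uE_i$ shows that $z^*$ vanishes on $E_iT$. Take $z'$ as in
Lemma \ref{lem:dual}, and write $z'=\dot b't$ with $\dot b'\in\dB$.
Replacing $u$ by $uF_i^{(n)}$ now gives
\[
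y^*(uS_im)=z^*(F_i^{(n)}\sigma(u)t)=(z')^*(\sigma(u)t)=\sigma(\dot b')^*(u).
\]
Since $\sigma(\dot b')\in\dB$, the criterion is satisfied.
\end{proof}

\section{Thickening realization of canonical basis}\label{sec:thick}

\subsection{Thickening data}
As in \cite{FH1}, let $\tilde I=I\sqcup\{i';\ i\in I\}$, with
$i\cdot j'=-\delta_{ij}$ and $i'\cdot j'=2\delta_{ij}$. This is again a
symmetric Cartan datum, and a tilde marks the objects attached to it. We
have $\f\subset\tf$, $\B\subset\tB$ and $\U\subset\tU$. Weight
$\tU$-modules become weight $\U$-modules when their weights are restricted
to $Y$. For $\zeta,\zeta'\in X$, define $\zeta\odot\zeta'\in\tilde X$ by
\[
\la i,\zeta\odot\zeta'\ra=\la i,\zeta\ra,\qquad
\la i',\zeta\odot\zeta'\ra=\la i,\zeta'\ra\qquad(i\in I).
\]

Let $\delta\in\tilde X$ restrict to $\zeta\in X$. The \emph{lift}
$\dU1_\zeta\to\dtU1_\delta$, written $x\mapsto x_{[\delta]}$, sends
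$u1_\zeta$ to $u1_\delta$ for $u\in\U$. An element and its lift act in the
same way on vectors of weight $\delta$. The next lemma is standard; it is
also proved in \cite[\S2.3]{FH2}.

\begin{lemma}\label{lem:lift}
For $b_1,b_2\in\B$ we have
$(b_1\diamondsuit_\zeta b_2)_{[\delta]}=b_1\diamondsuit_\delta b_2\in\dtB$.
\end{lemma}

\begin{proof}
Let $\tilde\lambda,\tilde\mu\in\tilde X^+$ with
$\tilde\mu-\tilde\lambda=\delta$, and let $\lambda,\mu$ be their
restrictions. The inclusions
$\oL_\lambda\cong\U\xi_{-\tilde\lambda}\subset\oL_{\tilde\lambda}$ and
$\Lambda_\mu\cong\U\eta_{\tilde\mu}\subset\Lambda_{\tilde\mu}$ preserve
canonical bases, because $\B\subset\tB$. Their tensor product is
$\U$-linear and sends $t_{\lambda,\mu}$ to $t_{\tilde\lambda,\tilde\mu}$. It
therefore commutes with $\Psi$, and by \eqref{eq:diamond} it respects
$\diamondsuit$. So the lift has the property that characterizes
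$b_1\diamondsuit_\delta b_2$ in Theorem \ref{thm:dotB}.
\end{proof}

\subsection{Two reflections of the cyclic vector}
Fix $\lambda,\mu\in X^+$. Consider the $\tU$-module
\[
P=T_{\lambda\odot0,\,0\odot\mu},\qquad p=\xi\otimes\eta,\qquad
\text{where }\xi=\xi_{-(\lambda\odot0)},\ \eta=\eta_{0\odot\mu}.
\]
For all $i\in I$, the vector $\xi$ is killed by $F_i,E_{i'},F_{i'}$, the
vector $\eta$ is killed by $E_i,F_i,E_{i'}$, and $F_ip=E_{i'}p=0$.

\emph{Reflection at the new vertices.} Put
$\theta_\mu=\prod_{i\in I}\theta_{i'}^{(\la i,\mu\ra)}$. The new vertices are
mutually orthogonal, so we can apply the $S_{i'}$ to $p$ one after another,
each time to a vector killed by $E_{i'}$. The result is
\[
q=\theta_\mu^-p=\xi\otimes\theta_\mu^-\eta .
\]

\emph{Reflection at the old vertices.} The vector $\eta$ spans a trivial
$\U$-module, so $\U p=\U\xi\otimes\eta\cong\oL_\lambda$. For $w\in W$, let
$p_w\in\U p$ correspond to $\xi_w$. If $w=s_{i_1}\cdots s_{i_k}$ is reduced,
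then $p_w=S_{i_1}\cdots S_{i_k}p$, where each $S_i$ is applied to a vector
killed by $F_i$. The weight of $p_w$ is
$\gamma=w((-\lambda)\odot\mu)\in\tilde X$.

\begin{proposition}\label{prop:main}
\begin{enumerate}
\item The vectors $q$ and $p_w$ are canonical generators of the
$\tU$-module $P$.
\item There is a $\U$-module isomorphism $T_{\lambda,\mu}\cong\U q$ sending
$t_{\lambda,\mu}$ to $q$.
\item Each element of $\U q$ lies in $\tU^-p_w$ for all sufficiently large
$w\in W$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The vector $p$ is a canonical generator. Apply Proposition
\ref{prop:reflection} to $\tU$ repeatedly.

(2) The $E_i$ with $i\in I$ commute with $\theta_\mu^-$, so they kill
$\theta_\mu^-\eta$. This vector is nonzero by (1), and its weight restricts
to $\mu$. It thus generates a copy of $\Lambda_\mu$. Tensor this inclusion
with $\oL_\lambda\cong\U\xi$.

(3) By the same commutation,
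$\U q=\U^-\U^+\theta_\mu^-p=\U^-\theta_\mu^-\U^+p$. By
\S\ref{sec:Demazure}, any finite subset of $\U^+p$ lies in $\U^-p_w$ for all
large $w$.
\end{proof}

\subsection{Thickening map}\label{sec:th}
Fix also $w\in W$, and let $\dot b\in\dB$. We say that
$\thk=\thk_{\lambda,\mu,w}$ is \emph{defined at} $\dot b$ if
$0\ne\dot bq\in\tU^-p_w$.

\begin{theorem}\label{thm:th}
\begin{enumerate}
\item Given a finite subset of $\dB_\zeta$, the map
$\thk_{\lambda,\mu,w}$ is defined at all its elements provided that
$\mu-\lambda=\zeta$, all $\la i,\lambda\ra$ are large, and then $w$ is
large.
\item If $\thk$ is defined at $\dot b$, there is a unique
$\beta=\thk(\dot b)\in\tB$ with $\dot bq=\beta^-p_w$. This vector $x$ lies in
$\B(P)$, and for $u\in\dU$, $\tilde u\in\dtU$ and $f\in\tf$,
\begin{equation}\label{eq:three}
x^*(uq)=\dot b^*(u),\qquad
x^*(\tilde up_w)=(\beta^-1_\gamma)^*(\tilde u),\qquad
x^*(f^-p_w)=\beta^*(f).
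\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition \ref{prop:main}(2),(3).

For (2) we use Proposition \ref{prop:main}(1). By Lemma \ref{lem:lift},
distinct elements of $\dB_{\mu-\lambda}$ act on $q$ as distinct elements of
$\dtB$. Hence $x=\dot bq\in\B(P)$, and the first formula holds. By
\eqref{eq:sigma}, the nonzero vectors $\beta^-p_w$, $\beta\in\tB$, are
distinct elements of $\B(P)$. They span $\tU^-p_w$, so $x$ is exactly one of
them. The second formula is \eqref{eq:coefficient} for $p_w$, and the third
is its special case $\tilde u=f^-1_\gamma$.
\end{proof}

\begin{remark}
For $f_1,f_2\in\f$, the vector $(f_1\theta_\mu f_2)^-p_w$ corresponds to
$f_1^-(f_2^-\xi_w\otimes\eta_\mu)\in T_{\lambda,\mu}$. So $\thk$ agrees with
the thickening map of \cite{FH1} wherever the latter is nonzero.
\end{remark}

\subsection{Example}
Let $I=\{i\}$, $\lambda=m$, $\mu=n$ and $w=s_i$. Then $q=F_{i'}^{(n)}p$ and
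$p_w=E_i^{(m)}p$. For $0\leqslant k\leqslant m$ and
$0\leqslant l\leqslant n$,
\[
F_i^{(l)}E_i^{(k)}q=F_i^{(l)}F_{i'}^{(n)}E_i^{(k)}p
=F_i^{(l)}F_{i'}^{(n)}F_i^{(m-k)}p_w .
\]
When $n-m\geqslant l-k$, the element $F_i^{(l)}E_i^{(k)}1_{n-m}$ lies in
$\dB$. The same inequality says that the monomial
$\theta_i^{(l)}\theta_{i'}^{(n)}\theta_i^{(m-k)}$ lies in the canonical basis
of type $A_2$. The thickening map sends the first to the second.

\section{Structure constants}\label{sec:const}

\subsection{Structure constant of multiplication}
We begin with left multiplication by $\U^-$.

\begin{lemma}\label{lem:left}
Let $b\in\B$, and let $\thk$ be defined at $\dot b',\dot b''\in\dB$. Then
the coefficient of $\dot b''$ in $b^-\dot b'$ is
$m_{b,\thk(\dot b')}^{\thk(\dot b'')}$.
\end{lemma}

\begin{proof}
We have $b^-\dot b'q=(b\,\thk(\dot b'))^-p_w$. Apply $(\dot b''q)^*$ and use
\eqref{eq:three}.
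\end{proof}

Now let $\dot b,\dot b'\in\dB$ with $\dot b\dot b'\ne0$, and let
$\dot b',\dot b''\in\dB_\zeta$. Choose $\thk$ defined at $\dot b'$ and
$\dot b''$, with values $\beta'$ and $\beta''$. Let $\delta\in\tilde X$ be
the weight of $\dot b'q=(\beta')^-p_w$. Since $\dot b\dot b'\ne0$, the lift
$\dot b_{[\delta]}$ makes sense. Put
\[
a=\sigma(\dot b_{[\delta]}),\qquad a''=\sigma((\beta'')^-1_\gamma).
\]
Both lie in $\dtB$, by Lemma \ref{lem:lift} and \eqref{eq:sigma}. We write
$\tthk$ for a thickening map of the datum $\tilde I$. Its values lie in the
canonical basis of $\tilde{\tf}$.

\begin{theorem}\label{thm:mult}
Whenever $\tthk$ is defined at $a$ and $a''$, we have
\[
\dot m_{\dot b,\dot b'}^{\dot b''}
=m_{\sigma(\beta'),\,\tthk(a)}^{\tthk(a'')}.
\]
Such a $\tthk$ exists if $\dot m_{\dot b,\dot b'}^{\dot b''}\ne0$.
\end{theorem}

\begin{proof}
Put $x=\dot b''q$. The first two formulas of \eqref{eq:three} give
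\[
\dot m_{\dot b,\dot b'}^{\dot b''}
=x^*(\dot b\dot b'q)
=x^*\bigl(\dot b_{[\delta]}(\beta')^-p_w\bigr)
=((\beta'')^-1_\gamma)^*\bigl(\dot b_{[\delta]}(\beta')^-\bigr).
\]
Since $\sigma$ permutes $\dtB$, this is the coefficient of $a''$ in
$\sigma(\beta')^-a$. Lemma \ref{lem:left}, applied to $\tilde I$, gives the
formula. If the coefficient is nonzero, then $a$ and $a''$ lie in the same
space $\dtU1_\epsilon$, and Theorem \ref{thm:th}(1) provides $\tthk$.
\end{proof}

\subsection{Structure constant of comultiplication}
Let $\dot b\in\dB_{\zeta'+\zeta''}$, $\dot b'\in\dB_{\zeta'}$ and
$\dot b''\in\dB_{\zeta''}$. By Theorem \ref{thm:th}(1), we can choose
$\lambda',\mu',\lambda'',\mu''\in X^+$ and $w\in W$ such that, with
$\lambda=\lambda'+\lambda''$ and $\mu=\mu'+\mu''$, the three elements
\[
\beta=\thk_{\lambda,\mu,w}(\dot b),\qquad
\beta'=\thk_{\lambda',\mu',w}(\dot b'),\qquad
\beta''=\thk_{\lambda'',\mu'',w}(\dot b'')
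\]
are defined. We mark the objects of Section \ref{sec:thick} for the last two
choices by primes. In particular
$\gamma''=w((-\lambda'')\odot\mu'')$.

\begin{theorem}\label{thm:comult}
For any such choice,
\[
\dot c^{\dot b}_{\dot b',\dot b''}
=v^{-\la|\beta'|,\gamma''\ra}\,c^{\beta}_{\beta'',\beta'} .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:divided}, the vector $p'\otimes p''$ satisfies the defining
relations \eqref{eq:presentation} of $p$. So there is a $\tU$-linear map
$g:P\to P'\otimes P''$ with $g(p)=p'\otimes p''$ (compare
\cite[\S1.13]{L09}). By \eqref{eq:Stensor},
\[
g(q)=q'\otimes q'',\qquad g(p_w)=p'_w\otimes p''_w .
\]
Apply $g$ to the equation $\dot bq=\beta^-p_w$. Using \eqref{eq:Delta-r} on
the right side, we obtain
\[
\sum_{\dot b_1\in\dB_{\zeta'},\ \dot b_2\in\dB_{\zeta''}}
\dot c^{\dot b}_{\dot b_1,\dot b_2}\,\dot b_1q'\otimes\dot b_2q''
=\sum_{\beta_1,\beta_2\in\tB}v^{-\la|\beta_2|,\gamma''\ra}
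c^\beta_{\beta_1,\beta_2}\,\beta_2^-p'_w\otimes\beta_1^-p''_w .
\]
Now apply $(\dot b'q')^*\otimes(\dot b''q'')^*$ and use \eqref{eq:three}.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\section{Positivity of canonical basis of modified quantum group}
\label{sec:pos}

\subsection{Positivity of multiplication and comultiplication}

\begin{theorem}\label{thm:pos}
All $\dot m_{\dot b,\dot b'}^{\dot b''}$ and all
$\dot c^{\dot b}_{\dot b',\dot b''}$ lie in $\Nv$.
\end{theorem}

\begin{proof}
The once and twice thickened Cartan data are symmetric, so Theorem
\ref{thm:Lusztig} applies to the right sides of Theorems \ref{thm:mult} and
\ref{thm:comult}.
\end{proof}

These are parts (1) and (3) of Theorem \ref{thm:B}. Since
$t_{\lambda,\mu}$ is a canonical generator, we also get the following.

\begin{corollary}\label{cor:action}
Each element of $\dB$ acts on the canonical basis of $T_{\lambda,\mu}$, and
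in particular on that of $\Lambda_\mu$, by a matrix with entries in $\Nv$.
\end{corollary}

\subsection{Positivity of transition matrix}

\begin{theorem}\label{thm:trans}
We have $\B(T_{\lambda,\mu})\subset
\mathbb N[v^{-1}][\B(\oL_\lambda)\otimes\B(\Lambda_\mu)]$.
\end{theorem}

\begin{proof}
A vector of $\B(T_{\lambda,\mu})$ has the form
\[
\dot b(\xi_{-\lambda}\otimes\eta_\mu)
=\sum_{\dot b'\in\dB_{-\lambda},\ \dot b''\in\dB_\mu}
\dot c^{\dot b}_{\dot b',\dot b''}\,
\dot b'\xi_{-\lambda}\otimes\dot b''\eta_\mu .
\]
By Theorem \ref{thm:dotB} for $T_{\lambda,0}$ and $T_{0,\mu}$, each of
$\dot b'\xi_{-\lambda}$ and $\dot b''\eta_\mu$ is a canonical basis vector or
zero. So the transition coefficients lie in $\Nv$ by Theorem \ref{thm:pos}.
They lie in $\mathbb Z[v^{-1}]$ by \eqref{eq:diamond}.
\end{proof}

\subsection{Positivity of bilinear form}

\begin{theorem}\label{thm:form}
For $\dot b,\dot b'\in\dB$ we have
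$(\dot b,\dot b')\in\delta_{\dot b,\dot b'}+v^{-1}\mathbb N[[v^{-1}]]$.
\end{theorem}

\begin{proof}
We first consider $\Lambda_\mu$. For $x\in\f$ of degree $\nu$ we have
$\rho(x^-)=v^{\nu\cdot\nu/2}K_{-\nu}\sigma(x)^+$, as one checks on monomials.
Moreover $(\eta_\mu,\cdot)=\eta_\mu^*$, since $\eta_\mu$ is orthogonal to
every $F_i\Lambda_\mu$. Hence, for $b\in\B$ of degree $\nu$ and
$y\in\B(\Lambda_\mu)$,
\[
(b^-\eta_\mu,y)=v^{\nu\cdot\nu/2-\la\nu,\mu\ra}\,\eta_\mu^*(\sigma(b)^+y).
\]
This lies in $\Nv$ by \eqref{eq:sigma} and Corollary \ref{cor:action}. So the
form takes values in $\Nv$ on the canonical bases of $\Lambda_\mu$ and
$\oL_\lambda$. (This is also known by categorification \cite{Zheng}.)

By Theorem \ref{thm:trans}, it follows that
$(\dot bt_{\lambda,\mu},\dot b't_{\lambda,\mu})\in\Nv$ for all $\lambda,\mu$.
Passing to the limit in \S\ref{sec:form}, we see that all coefficients of the
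series $(\dot b,\dot b')$ lie in $\mathbb N$. The congruence at the end of
\S\ref{sec:form} finishes the proof.
\end{proof}

\subsection{The involution $\omega$}
The last assertion of Theorem \ref{thm:B} needs no thickening. As in
\cite{FH1}, it is proved by exchanging the two tensor factors.

\begin{proposition}
We have $\omega(b_1\diamondsuit_\zeta b_2)=b_2\diamondsuit_{-\zeta}b_1$ for
all $b_1,b_2\in\B$ and $\zeta\in X$.
\end{proposition}

\begin{proof}
Let $\mu-\lambda=\zeta$, and define $\tau:T_{\lambda,\mu}\to T_{\mu,\lambda}$
by $\tau(x^+\xi_{-\lambda}\otimes y^-\eta_\mu)
=y^+\xi_{-\mu}\otimes x^-\eta_\lambda$ for $x,y\in\f$. From
$\Delta\omega=(\omega\otimes\omega)\Delta^{\mathrm{op}}$ we get
$\tau(ut_{\lambda,\mu})=\omega(u)t_{\mu,\lambda}$. Since $\omega$ commutes
with the bar-involution, $\tau$ commutes with $\Psi$. Thus
\eqref{eq:diamond} gives
\[
\omega(b_1\diamondsuit_\zeta b_2)\,t_{\mu,\lambda}
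=\tau(b_1^+\xi_{-\lambda}\diamondsuit b_2^-\eta_\mu)
=b_2^+\xi_{-\mu}\diamondsuit b_1^-\eta_\lambda .
\]
The uniqueness in Theorem \ref{thm:dotB} now applies.
\end{proof}

\subsection{Arbitrary root datum}\label{sec:rootdatum}
Let $\dU'$ be the modified quantum group of another root datum of type
$(I,\cdot)$. To a weight $\zeta'$ of that datum attach the weight
$\zeta\in X$ with $\la i,\zeta\ra=\la i,\zeta'\ra$ for all $i$. The canonical
basis of $\dU'1_{\zeta'}$ is the image of $\dB_\zeta$ under the isomorphism
$x^+y^-1_\zeta\mapsto x^+y^-1_{\zeta'}$ \cite[23.2.5, 25.2]{L}. These
isomorphisms respect products of composable elements, the maps
$\dot\Delta_{\zeta',\zeta''}$, the bilinear form and $\omega$. The modules
$T_{\lambda,\mu}$ and their bases likewise depend only on the integers
$\la i,\lambda\ra$ and $\la i,\mu\ra$. So Theorems \ref{thm:A} and
\ref{thm:B} carry over to $\dU'$.

\end{document}
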